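\documentclass[oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KC}{K_{\mathbb{C}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Obar}{\overline{\mathcal{O}_{i}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}
\title[$K$-Types of Multiplicity-Free Orbits]
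{A Short Proof of Binegar's Theorem on Multiplicity-Free Nilpotent $K_{\mathbb{C}}$-Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a noncompact real semisimple Lie group with maximal compact subgroup
$K$ and complexified Cartan decomposition $\fg=\fk+\fp$. Binegar attached
nilpotent $\KC$-orbits in $\fp$ to certain sequences of strongly orthogonal
noncompact weights and listed the $K$-types of the regular functions on their
closures. We give a short proof of his theorem which treats all groups at once
and needs only highest weight theory and the representations of
$\mathfrak{sl}_{2}$. A tangent space computation limits the possible $K$-types,
and a count of power sums shows that all of them occur. The $K$-types of the
orbits themselves, and the dimensions and degrees of the closures, follow. One
clause of the original statement, concerning restricted root systems of type
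$d_{n}$, is shown to be false for the closure and true for the orbit.
\end{abstract}
\maketitle

\section{Introduction}

A variety $M$ with an action of a connected reductive group is
\emph{multiplicity-free} when no irreducible representation appears twice in
$\C[M]$. To decompose $\C[M]$ is then to list a set of highest weights. The model
for such a list is the theorem of Hua, Kostant and Schmid \cite{Sc}. For an
irreducible Hermitian symmetric space $G/K$, it says that the highest weights in
$\C[\fp_{-}]$ are the sums $a_{1}\gamma_{1}+\cdots+a_{n}\gamma_{n}$ with integers
$a_{1}\geq\cdots\geq a_{n}\geq0$, where the $\gamma_{j}$ are Harish-Chandra's
strongly orthogonal roots. Other treatments are found in \cite{T}, \cite{J},
\cite{MRS} and \cite{FK}. Applications to nilpotent orbits and their degrees are
found in \cite{N} and \cite{KO}.

In \cite{B}, Binegar carried this picture over to an arbitrary noncompact
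semisimple group. He introduced sequences $\gamma_{1},\ldots,\gamma_{n}$ of
strongly orthogonal weights of $\fp$ and attached to each of them nilpotent
$\KC$-orbits $\cO_{1},\ldots,\cO_{n}$. His main result \cite[Theorem 3.11]{B} is
the decomposition
\begin{equation}\label{main}
\C[\Obar]\cong\bigoplus_{a_{1}\geq\cdots\geq a_{i}\geq0}
V_{a_{1}\gamma_{1}+\cdots+a_{i}\gamma_{i}}\qquad(a_{j}\in\Z),
\end{equation}
where $V_{\lambda}$ is the irreducible $K$-module of highest weight $\lambda$. His
argument studies the stabilizer of a base point, with separate cases for complex
and imaginary roots. It takes the inequalities among the $a_{j}$ from a table of
restricted root systems of the classical groups. To produce the $K$-types it
appeals to Kumar's proof \cite{Ku} of the strengthened Parthasarathy--Ranga
Rao--Varadarajan conjecture.

Two other approaches cover these orbits. King \cite{Ki2} applies Kempf's
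collapsing method, as developed by Hesselink and Panyushev, to ``small'' spherical
orbits. This reduces the problem to a linear action of a Levi subgroup, which must
then be identified and decomposed. Bravi, Chiriv\`{\i} and Gandini \cite{BCG},
\cite{BG1}, \cite{BG2} treat the much larger class of all spherical nilpotent
orbits. They compute Luna spherical systems case by case, starting from King's
classification \cite{Ki1}.

The proof of (\ref{main}) given here uses no classification, no restricted root
system and no reduction to the Hermitian case. It has three steps.

\begin{enumerate}
\item The weight $\gamma_{m}$ is the lowest weight of the top eigenspace of
$\gamma_{1}+\cdots+\gamma_{m}$ on the irreducible summand of $\fp$ containing it.
Hence the $\gamma_{j}$ decrease in the root order.

\item It follows that a Borel subgroup has a dense orbit through the base point of
$\cO_{i}$. So $\C[\Obar]$ is contained in the right side of (\ref{main}).

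\item The invariants $\ip{(\ad[u,v])^{m-1}u}{v}$ of pairs $u,v\in\fp$ restrict to
the power sums in $i$ variables. Counting monomials in them shows that no summand
of (\ref{main}) is missing. No highest weight vector has to be constructed.
\end{enumerate}

Steps (2) and (3) have classical antecedents. The passage from a dense Borel orbit
to multiplicity one goes back to \cite{Se} and \cite{KV}. Our tangent space
computation is modelled on Gaussian elimination along a Peirce decomposition
\cite{FK}, and is close to the description of Borel orbits by orthogonal sets of
weights in \cite{Pa} and \cite{GMP}. For a linear multiplicity-free space $V$, it
is standard that the constituents of $\C[V]$ index a basis of the invariants on
$V\oplus V^{\ast}$ \cite{HU}, \cite{BR}. In the Hermitian case these invariants
are known to correspond to symmetric polynomials \cite{FK}. What we add is step
(1), and the use of this correspondence to prove the existence of $K$-types on
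Binegar's orbits.

One clause of \cite[Theorem 3.11]{B} cannot be proved, because it is false. When
$i=n$ and the restricted root system has type $d_{n}$, that theorem replaces the
condition in (\ref{main}) by $a_{1}\geq\cdots\geq a_{n-1}\geq|a_{n}|$. We prove
that (\ref{main}) holds without exception, and that the larger list is the correct
one for $\C[\cO_{n}]$. A direct counterexample to the printed clause is given in
\S\ref{counter}.

Section 2 fixes the notation and carries out step (1). Section 3 contains steps
(2) and (3), followed by the decomposition of $\C[\cO_{i}]$ and two remarks. In
\S4 we deduce the dimension and degree of $\Obar$.

\section{Ordering the Strongly Orthogonal Noncompact Weights}

Throughout, $G$ is a connected noncompact real semisimple Lie group with finite
center, $K$ is a maximal compact subgroup, and $\fg=\fk+\fp$ is the complexified
Cartan decomposition. Fix opposite Borel subgroups $B,B^{-}$ of $\KC$ meeting in a
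maximal torus $T$, with Lie algebras $\fb,\fb^{-},\ft$. The word \emph{root}
always means a root of $\ft$ in $\fk$, and the positive roots are those of $\fb$.
We write $\mu\succeq\nu$ if $\mu-\nu$ is a sum, possibly empty, of positive roots.

Let $\fv$ be an irreducible $K$-submodule of $\fp$ with highest weight
$\gamma_{1}$. As in \cite[\S2]{B}, we consider a sequence
$\gamma_{1},\ldots,\gamma_{n}$ such that
\begin{itemize}
\item[(i)] each $\gamma_{j}$ is conjugate to $\gamma_{1}$ under the Weyl group of $K$;
\item[(ii)] for $j\neq k$, neither $\gamma_{j}+\gamma_{k}$ nor
$\gamma_{j}-\gamma_{k}$ is a weight of $\ft$ in $\fg$;
\item[(iii)] each partial sum $\omega_{j}=\gamma_{1}+\cdots+\gamma_{j}$ is dominant.
\end{itemize}
We put $\omega_{0}=0$. The sequence need not be maximal.

Each noncompact simple factor of $G$ contributes to $\fp$ either one nontrivial
irreducible summand, or two on which the center of $\fk$ acts by different
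characters. So distinct summands share no nonzero weight, and the weight space
$\fp_{\gamma_{j}}$ is a line in $\fv$. Likewise $\fp_{-\gamma_{j}}$ is a line in
the summand $\fv^{\ast}$ dual to $\fv$.

Let $\ip{\cdot}{\cdot}$ denote the Killing form of $\fg$ and also the form it
induces on $\ft^{\ast}$, scaled so that $\ip{\gamma_{j}}{\gamma_{j}}=2$. Choose
$x_{j}\in\fp_{\gamma_{j}}$ and $y_{j}\in\fp_{-\gamma_{j}}$ with
$\ip{x_{j}}{y_{j}}=1$, and let $h_{j}=[x_{j},y_{j}]\in\ft$. Invariance of the form
gives $\mu(h_{j})=\ip{\mu}{\gamma_{j}}$ for $\mu\in\ft^{\ast}$, so
$\{x_{j},h_{j},y_{j}\}$ is an $\mathfrak{sl}_{2}$-triple. By (ii) these triples
commute with one another. In particular $\ip{\gamma_{j}}{\gamma_{k}}=0$ for
$j\neq k$. We write
\[
X_{i}=x_{1}+\cdots+x_{i},\qquad H_{i}=h_{1}+\cdots+h_{i},\qquad
Y_{i}=y_{1}+\cdots+y_{i}.
\]
No weight of $\fv$ is longer than $\gamma_{j}$. This has two immediate
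consequences.
\begin{align}
&\text{If $\mu\neq\gamma_{j}$ is a weight of $\fv$, then the integer
$\ip{\mu}{\gamma_{j}}$ is at most $1$.}\label{short}\\
&\text{If $\alpha$ is a root with $\ip{\alpha}{\gamma_{j}}\geq0$, then
$[\fk_{\alpha},x_{j}]=0$.}\label{kill}
\end{align}

Let $E_{m}$ be the $2$-eigenspace of $H_{m}$ on $\fv$, that is, the sum of the
weight spaces $\fv_{\mu}$ with $\ip{\mu}{\omega_{m}}=2$. It contains
$x_{1},\ldots,x_{m}$. Since $\omega_{m}$ is dominant and $E_{m}$ contains the
highest weight vector $x_{1}$, the eigenvalue $2$ is the largest one. Hence
$E_{m}$ is $\fb$-stable.

\begin{Lemma}\label{order}
Every weight $\mu$ of $E_{m}$ satisfies $\mu\succeq\gamma_{m}$. Consequently, if
$\lambda=a_{1}\gamma_{1}+\cdots+a_{n}\gamma_{n}$ is dominant, then
$a_{1}\geq\cdots\geq a_{n}$.
\end{Lemma}

\begin{proof}
Let $\fl$ be the centralizer of $H_{m}$ in $\fk$. The positive root vectors
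outside $\fl$ raise the eigenvalue of $H_{m}$, so they annihilate $E_{m}$. A
highest weight vector for $\fl$ in $E_{m}$ is therefore a highest weight vector of
$\fv$, and $E_{m}$ is irreducible under $\fl$. If $\alpha$ is a negative root of
$\fl$, then $\ip{\alpha}{\gamma_{m}}=-\ip{\alpha}{\omega_{m-1}}\geq0$. By
(\ref{kill}), $x_{m}$ is a lowest weight vector of $E_{m}$, which proves the first
assertion. In particular $\gamma_{m-1}\succeq\gamma_{m}$, and so
$2(a_{m-1}-a_{m})=\ip{\lambda}{\gamma_{m-1}-\gamma_{m}}\geq0$.
\end{proof}

\section{The $K$-Types of the Orbits and Their Closures}

Fix $i$ with $1\leq i\leq n$. Binegar's orbit is $\cO_{i}=\KC\cdot Y_{i}$, and we
shall also use $\cO_{i}'=\KC\cdot X_{i}$. Reversing the positive system and
changing the signs of the $\gamma_{j}$ preserves (i)--(iii) and interchanges these
two orbits.

For $t\in\C^{i}$ put $y(t)=t_{1}y_{1}+\cdots+t_{i}y_{i}$. The $\gamma_{j}$ are
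linearly independent, so $T\cdot Y_{i}$ consists of all $y(t)$ with
$t_{1}\cdots t_{i}\neq0$. Thus $\Obar$ is a cone containing every $y(t)$. By
symmetry $\overline{\cO_{i}'}$ is also a cone, and we have graded rings
\[
R=\C[\Obar]=\bigoplus_{d\geq0}R_{d},\qquad
R'=\C[\overline{\cO_{i}'}]=\bigoplus_{d\geq0}R_{d}'.
\]
The group acts on functions by $(k\cdot f)(z)=f(k^{-1}\cdot z)$. Let
\[
\Lambda_{i,d}=\Big\{a_{1}\gamma_{1}+\cdots+a_{i}\gamma_{i}\;\Big|\;
a_{j}\in\Z,\ a_{1}\geq\cdots\geq a_{i}\geq0,\ \sum_{j}a_{j}=d\Big\}.
\]
Equivalently, $\Lambda_{i,d}$ consists of the weights
$b_{1}\omega_{1}+\cdots+b_{i}\omega_{i}$ with nonnegative integers $b_{m}$ such
that $\sum_{m}mb_{m}=d$.

\begin{Lemma}\label{dense}
$B^{-}\cdot X_{i}$ is dense in $\cO_{i}'$, and $B\cdot Y_{i}$ is dense in $\cO_{i}$.
\end{Lemma}

\begin{proof}
By symmetry and a comparison of dimensions, we need only show that
$[\fk,X_{i}]=[\fb^{-},X_{i}]$. Since $[\fb,X_{i}]\subset E_{i}$, it suffices to
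prove that $E_{i}\subset[\fb^{-},X_{i}]$. By Lemma \ref{order},
\begin{equation}\label{pos}
\ip{\nu}{\omega_{m}}\geq\ip{\gamma_{i}}{\omega_{m}}\geq0
\qquad\text{for all weights $\nu$ of $E_{i}$ and all $m\leq i$.}
\end{equation}

Let $v\in E_{i}$ be a nonzero vector of weight $\mu$. Since
$\ip{\mu}{\omega_{i}}=2$, there is a least $m\leq i$ with
$\ip{\mu}{\gamma_{m}}\neq0$. Then $\ip{\mu}{\gamma_{m}}=\ip{\mu}{\omega_{m}}$ is
positive by (\ref{pos}). If $\mu=\gamma_{m}$, then $v$ is a multiple of
$2x_{m}=[h_{m},X_{i}]$ and we are done. Otherwise $\ip{\mu}{\gamma_{m}}=1$ by
(\ref{short}).

By $\mathfrak{sl}_{2}$-theory, $\ad x_{m}$ maps the $(-1)$-eigenspace of $h_{m}$
in $\fg$ onto the $1$-eigenspace. It also raises weights by $\gamma_{m}$ and
interchanges $\fk$ and $\fp$. Hence $v=[z,x_{m}]$ for some $z\in\fk$ of weight
$\alpha=\mu-\gamma_{m}$. As $\ip{\alpha}{\omega_{m}}=-1$, the weight $\alpha$ is a
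negative root, and $z\in\fb^{-}$.

For $j<m$ we have $\ip{\alpha}{\gamma_{j}}=0$, so $[z,x_{j}]=0$ by (\ref{kill}).
For $m<j\leq i$, the weight $\nu=\alpha+\gamma_{j}$ satisfies
$\ip{\nu}{\omega_{i}}=2$ and $\ip{\nu}{\omega_{m}}=-1$. By (\ref{pos}) it is not a
weight of $\fv$, so again $[z,x_{j}]=0$. Therefore $v=[z,X_{i}]$.
\end{proof}

\begin{Corollary}\label{upper}
The rings $\C[\cO_{i}]$, $R$ and $R'$ are multiplicity-free. The highest weights of
$\C[\cO_{i}]$ lie in $\Z\gamma_{1}+\cdots+\Z\gamma_{i}$, and those of $R_{d}$ lie
in $\Lambda_{i,d}$.
\end{Corollary}

\begin{proof}
By Lemma \ref{dense}, a $B$-eigenfunction on $\cO_{i}$ that vanishes at $Y_{i}$ is
zero. So the $B$-eigenfunctions of a given weight form a space of dimension at
most one. Thus $\C[\cO_{i}]$ and its subring $R$ are multiplicity-free, and by
symmetry so is $R'$.

Let $f\in\C[\cO_{i}]$ be a highest weight vector of weight $\lambda$. Then
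$f(y(t))$ is a nonzero Laurent polynomial in $t$, of weight $\lambda$ under $T$.
The coordinates $t_{j}$ have the linearly independent weights $\gamma_{j}$. Hence
$f(y(t))=c\,t_{1}^{a_{1}}\cdots t_{i}^{a_{i}}$ with $a_{j}\in\Z$ and
$\lambda=\sum_{j}a_{j}\gamma_{j}$. By Lemma \ref{order},
$a_{1}\geq\cdots\geq a_{i}$. If $f\in R_{d}$, then this monomial is a polynomial
of degree $d$, so $\lambda\in\Lambda_{i,d}$.
\end{proof}

\begin{Theorem}\label{closure}
For $1\leq i\leq n$ and $d\geq0$,
\[
\C[\Obar]_{d}\cong\bigoplus_{\lambda\in\Lambda_{i,d}}V_{\lambda}.
\]
In particular \emph{(\ref{main})} holds.
\end{Theorem}

\begin{proof}
For $1\leq m\leq i$ define a $K$-invariant polynomial of bidegree $(m,m)$ on
$\fp\times\fp$ by
\[
P_{m}(u,v)=\ip{(\ad[u,v])^{m-1}u}{v}.
\]
The element $[X_{i},y(t)]=\sum_{j}t_{j}h_{j}$ acts on $x_{j}$ by the scalar
$2t_{j}$, so
\[
P_{m}(X_{i},y(t))=2^{m-1}(t_{1}^{m}+\cdots+t_{i}^{m}).
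\]
The first $i$ power sums in $i$ variables are algebraically independent. Hence the
products $P_{1}^{b_{1}}\cdots P_{i}^{b_{i}}$ with $\sum_{m}mb_{m}=d$ remain
linearly independent on $\overline{\cO_{i}'}\times\Obar$. There are
$|\Lambda_{i,d}|$ of them, and their restrictions lie in
$(R_{d}'\otimes R_{d})^{K}$.

Let $N_{d}$ be the number of irreducible summands of $R_{d}$. Since $R_{d}'$ is
multiplicity-free, Schur's lemma shows that each of these summands contributes at
most $1$ to the dimension of $(R_{d}'\otimes R_{d})^{K}$. Together with Corollary
\ref{upper}, this gives
\[
|\Lambda_{i,d}|\leq\dim(R_{d}'\otimes R_{d})^{K}\leq N_{d}\leq|\Lambda_{i,d}|.
\]
So $N_{d}=|\Lambda_{i,d}|$, and every $\lambda\in\Lambda_{i,d}$ occurs in $R_{d}$.
\end{proof}

This completes the proof of the main theorem. The functions on the orbit itself,
which are the subject of \cite[Proposition 3.7]{B}, can be deduced from it.

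\begin{Proposition}\label{orbit}
$\C[\cO_{i}]$ is the sum of the $V_{\lambda}$, each taken once, over all dominant
$\lambda\in\Z\gamma_{1}+\cdots+\Z\gamma_{i}$. If $i<n$, then
$\C[\cO_{i}]=\C[\Obar]$.
\end{Proposition}

\begin{proof}
Let $\lambda=a_{1}\gamma_{1}+\cdots+a_{i}\gamma_{i}$ be dominant, with
$a_{j}\in\Z$. By Corollary \ref{upper}, we need only show that $V_{\lambda}$
occurs in $\C[\cO_{i}]$. Lemma \ref{order} gives $a_{1}\geq\cdots\geq a_{i}$. If
$i<n$ it also gives $a_{i}\geq0$, so $V_{\lambda}$ already occurs in $R$, and both
assertions follow. In any case $V_{\lambda+s\omega_{i}}$ occurs in $R$ for large
integers $s$, and it remains to remove the shift by $s\omega_{i}$.

Let $Q\subset\KC$ be the parabolic subgroup whose Lie algebra $\fq$ is the sum of
the nonpositive eigenspaces of $H_{i}$ in $\fk$. Let $\fu$ be the sum of the
negative ones, and let $S$ be the stabilizer of $Y_{i}$ in $\KC$. Since $-2$ is the
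least eigenvalue of $H_{i}$ on $\fv^{\ast}$, the Lie algebra of $S$ contains
$\fu$. By the representation theory of the triple $\{X_{i},H_{i},Y_{i}\}$, the sum
of the nonpositive eigenspaces of $H_{i}$ in $\fg$ equals
\[
\sum_{j\geq0}\big(\ker(\ad Y_{i})^{j+1}\cap\im(\ad Y_{i})^{j}\big).
\]
Hence $S$ normalizes $\fq$, and $S\subset Q$.

For a dominant weight $\mu$ of $T$, the $Q$-module $U_{\mu}=V_{\mu}/\fu V_{\mu}$
is the irreducible module of highest weight $\mu$ for the Levi quotient of $Q$. By
Frobenius reciprocity, $V_{\mu}$ occurs in $\C[\cO_{i}]=\C[\KC/S]$ if and only if
it has a nonzero $S$-invariant linear form. Such a form vanishes on
$\fu V_{\mu}$, so the condition is that $(U_{\mu}^{\ast})^{S}\neq0$.

Now $U_{\omega_{i}}$ is one-dimensional, because $\omega_{i}$ is orthogonal to the
roots of the Levi quotient. Since $V_{\omega_{i}}$ occurs in $R$, the group $S$
acts trivially on $U_{\omega_{i}}$. Therefore
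$U_{\lambda+s\omega_{i}}\cong U_{\lambda}\otimes U_{\omega_{i}}^{\otimes s}$ is
isomorphic to $U_{\lambda}$ as an $S$-module, and $V_{\lambda}$ occurs in
$\C[\cO_{i}]$.
\end{proof}

\subsection{Remarks}

\subsubsection{The restricted root systems}\label{restricted}
In \cite{B}, the \emph{restricted roots} are the nonzero orthogonal projections of
the roots to the span of $\gamma_{1},\ldots,\gamma_{n}$. The positive ones are
sorted there into the following families, with $1\leq j<k\leq n$ for the families
involving two indices and $1\leq j\leq n$ for the others:
\begin{gather*}
a_{n}:\ \tfrac12(\gamma_{j}-\gamma_{k}),\qquad
A_{n}:\ \gamma_{j}-\gamma_{k},\qquad
d_{n}:\ \tfrac12(\gamma_{j}\pm\gamma_{k}),\\
b_{n}:\ \tfrac12\gamma_{j},\qquad C_{n}:\ \gamma_{j}.
\end{gather*}
Dominance of $\sum_{j}a_{j}\gamma_{j}$ can be tested on restricted roots.
Proposition \ref{orbit} therefore gives the following conditions on the integers
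$a_{j}$ for the $K$-types of $\C[\cO_{n}]$:
\[
\begin{array}{ll}
a_{1}\geq\cdots\geq a_{n} & \text{for type $a_{n}$ or $A_{n}$ alone},\\
a_{1}\geq\cdots\geq a_{n-1}\geq|a_{n}| & \text{for type $d_{n}$ alone},\\
a_{1}\geq\cdots\geq a_{n}\geq0 & \text{when $b_{n}$ or $C_{n}$ is present}.
\end{array}
\]
These are the three cases of \cite[Proposition 3.7]{B}. The systems denoted there
by $a_{11,\pm}$ must be counted as $d_{2}$, with possibly unequal multiplicities.
The rings $\C[\cO_{n}]$ and $\C[\overline{\cO_{n}}]$ coincide in the third case
and differ in the first two.

\subsubsection{A counterexample to the $d_{n}$ clause}\label{counter}
The failure of this clause can be seen without Theorem \ref{closure}. Let
$G=SL(4,\mathbb{R})$. Then $\fk=\mathfrak{sl}_{2}\oplus\mathfrak{sl}_{2}$, with
positive roots $\alpha$ and $\beta$, and $\fp=\C^{3}\otimes\C^{3}$ is the tensor
product of the two adjoint representations. The sequence
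$\gamma_{1}=\alpha+\beta$, $\gamma_{2}=\alpha-\beta$ has restricted root system
$d_{2}$. In terms of suitably scaled root vectors,
$Y_{2}=e_{-\alpha}\otimes(e_{-\beta}+e_{\beta})$. So $\cO_{2}$ consists of the
tensors $u\otimes v$ with $u\neq0$ isotropic and $v$ not isotropic.

A polynomial of degree $d$ on $\overline{\cO_{2}}$ is homogeneous of degree $d$ in
$u$. The forms of degree $d$ on the isotropic cone in $\C^{3}$ make up the
irreducible $\mathfrak{sl}_{2}$-module of dimension $2d+1$. Hence the only
elements of $\C[\overline{\cO_{2}}]$ fixed by the first $\mathfrak{sl}_{2}$ are
the constants. The weight $\gamma_{1}-\gamma_{2}=2\beta$ therefore does not occur
as a highest weight, although it satisfies $a_{1}\geq|a_{2}|$. It does occur in
$\C[\cO_{2}]$, with highest weight vector
$u\otimes v\mapsto(e_{\beta},v)^{2}/(v,v)$, where $(\cdot,\cdot)$ is the invariant
form on $\C^{3}$. This agrees with the generators listed in the last example of
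\cite{Ki2}.

In the same example the $(-2)$-eigenspace of $H_{2}$ in $\fp$ is
$e_{-\alpha}\otimes\C^{3}$. It is thus larger than the span of $y_{1}$ and
$y_{2}$, contrary to \cite[Corollary 3.3]{B}. None of the intermediate results of
\cite{B} has been used above.

\section{The Dimension and Degree of the Closures}

By the Hilbert--Serre theorem, $p(\ell)=\sum_{d\leq\ell}\dim R_{d}$ is a
polynomial in $\ell$ for large $\ell$. Its leading term is
$\Deg(\Obar)\,\ell^{N}/N!$, where $N=\dim\cO_{i}$. We compute this term by the
method of \cite{KO} and \cite[\S4]{B}.

Let $\Delta_{i}^{+}$ be the set of positive roots that are not orthogonal to all
of $\gamma_{1},\ldots,\gamma_{i}$, and let $\rho$ be half the sum of all positive
roots. Put
\begin{gather*}
F(a)=\prod_{\alpha\in\Delta_{i}^{+}}
\frac{\ip{a_{1}\gamma_{1}+\cdots+a_{i}\gamma_{i}}{\alpha}}{\ip{\rho}{\alpha}},\\
\mathcal{S}_{i}=\Big\{a\in\mathbb{R}^{i}\;\Big|\;
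a_{1}\geq\cdots\geq a_{i}\geq0,\ \sum_{j}a_{j}\leq1\Big\}.
\end{gather*}

\begin{Theorem}\label{degree}
For $1\leq i\leq n$,
\[
\dim\cO_{i}=i+|\Delta_{i}^{+}|,\qquad
\Deg(\Obar)=(\dim\cO_{i})!\int_{\mathcal{S}_{i}}F(a)\,da.
\]
\end{Theorem}

\begin{proof}
By Theorem \ref{closure}, $p(\ell)$ is the sum of
$\dim V_{a_{1}\gamma_{1}+\cdots+a_{i}\gamma_{i}}$ over
$a\in\Z^{i}\cap\ell\mathcal{S}_{i}$. By the Weyl dimension formula, the summand is
$F(a)$ plus a polynomial of degree less than $|\Delta_{i}^{+}|$. Passing to
Riemann sums, we obtain
\[
\lim_{\ell\to\infty}\ell^{-i-|\Delta_{i}^{+}|}\,p(\ell)
=\int_{\mathcal{S}_{i}}F(a)\,da.
\]
In the interior of $\mathcal{S}_{i}$, the weight $\sum_{j}a_{j}\gamma_{j}$ is a
combination of the dominant weights $\omega_{1},\ldots,\omega_{i}$ with positive
coefficients. Every factor of $F$ is then positive, so the limit is nonzero. Both
formulas follow.
\end{proof}

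Suppose that the positive restricted roots consist of the families of
\S\ref{restricted}, with multiplicities $m_{a},m_{A},m_{d},m_{b},m_{C}$. We set
$a_{k}=0$ for $k>i$ and multiply the factors of $F$ family by family. The result is
\[
F(a)=c_{i}\prod_{j\leq i}a_{j}^{\,q}
\prod_{j<k\leq i}(a_{j}-a_{k})^{r}(a_{j}^{2}-a_{k}^{2})^{s},
\]
where
\begin{gather*}
q=(n-i)(m_{a}+m_{A}+2m_{d})+m_{b}+m_{C},\qquad r=m_{a}+m_{A},\qquad s=m_{d},\\
c_{i}=2^{\,im_{C}+i(2n-i-1)m_{A}/2}\prod_{\alpha\in\Delta_{i}^{+}}\ip{\rho}{\alpha}^{-1}.
\end{gather*}
In particular $\dim\cO_{i}=i(q+1)+i(i-1)(r+2s)/2$. This recovers the dimension
formula and the integral of \cite[Theorem 4.5]{B}. The constant printed there in
front of the integral should be replaced by $(\dim\cO_{i})!\,c_{i}$.

\begin{thebibliography}{MRS}

\bibitem[B]{B} B. Binegar, \emph{On a class of multiplicity-free nilpotent
$K_{\mathbb{C}}$-orbits}, J. Math. Kyoto Univ. \textbf{47} (2007);
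\texttt{arXiv:math/0608167}. Statements are cited from the version dated October
4, 2007.

\bibitem[BCG]{BCG} P. Bravi, R. Chiriv\`{\i} and J. Gandini, \emph{Regular
functions on spherical nilpotent orbits in complex symmetric pairs: classical
non-Hermitian cases}, \texttt{arXiv:1602.07141}.

\bibitem[BG1]{BG1} P. Bravi and J. Gandini, \emph{Regular functions on spherical
nilpotent orbits in complex symmetric pairs: classical Hermitian cases},
\texttt{arXiv:1612.01300}.

\bibitem[BG2]{BG2} P. Bravi and J. Gandini, \emph{Regular functions on spherical
nilpotent orbits in complex symmetric pairs: exceptional cases},
\texttt{arXiv:1710.11468}.

\bibitem[BR]{BR} C. Benson and G. Ratcliff, \emph{Notes on multiplicity free
actions}, lecture notes, Institute for Mathematical Sciences, National University
of Singapore.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, Analysis on Symmetric Cones,
Clarendon Press, Oxford, 1994.

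\bibitem[GMP]{GMP} J. Gandini, P. M\"oseneder Frajria and P. Papi, \emph{Spherical
nilpotent orbits and abelian subalgebras in isotropy representations},
\texttt{arXiv:1607.03308}.

\bibitem[HU]{HU} R. Howe and T. Umeda, \emph{The Capelli identity, the double
commutant theorem, and multiplicity-free actions}, Math. Ann. \textbf{290} (1991),
565--619.

\bibitem[J]{J} K. D. Johnson, \emph{On a ring of invariant polynomials on a
Hermitian symmetric space}, J. Algebra \textbf{67} (1980), 72--81.

\bibitem[Ki1]{Ki1} D. R. King, \emph{Classification of spherical nilpotent orbits
in complex symmetric space}, J. Lie Theory \textbf{14} (2004), 339--370.

\bibitem[Ki2]{Ki2} D. R. King, \emph{Small spherical nilpotent orbits and
$K$-types of Harish Chandra modules}, \texttt{arXiv:math/0701034}.

\bibitem[KO]{KO} S. Kato and H. Ochiai, \emph{The degrees of orbits of the
multiplicity free actions}, Ast\'erisque \textbf{273} (2001).

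\bibitem[Ku]{Ku} S. Kumar, \emph{Proof of the Parthasarathy--Ranga
Rao--Varadarajan conjecture}, Invent. Math. \textbf{93} (1988), 117--130.

\bibitem[KV]{KV} B. N. Kimel'fel'd and E. B. Vinberg, \emph{Homogeneous domains on
flag manifolds and spherical subgroups of semisimple Lie groups}, Functional Anal.
Appl. \textbf{12} (1978).

\bibitem[MRS]{MRS} I. Muller, H. Rubenthaler and G. Schiffmann, \emph{Structure
des espaces pr\'ehomog\`enes associ\'es \`a certaines alg\`ebres de Lie
gradu\'ees}, Math. Ann. \textbf{274} (1986), 95--123.

\bibitem[N]{N} K. Nishiyama, \emph{Multiplicity-free actions and the geometry of
nilpotent orbits}, Math. Ann. \textbf{318} (2000), 777--793.

\bibitem[Pa]{Pa} D. I. Panyushev, \emph{On the orbits of a Borel subgroup in
abelian ideals}, \texttt{arXiv:1407.6857}.

\bibitem[Sc]{Sc} W. Schmid, \emph{Die Randwerte holomorpher Funktionen auf
hermitesch symmetrischen R\"aumen}, Invent. Math. \textbf{9} (1969), 61--80.

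\bibitem[Se]{Se} F. J. Servedio, \emph{Prehomogeneous vector spaces and
varieties}, Trans. Amer. Math. Soc. \textbf{176} (1973), 421--444.

\bibitem[T]{T} M. Takeuchi, \emph{Polynomial representations associated with
symmetric bounded domains}, Osaka J. Math. \textbf{10} (1973), 441--475.

\end{thebibliography}
\end{document}
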